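\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Global solutions to random 3D Navier--Stokes and vorticity equations under a sharp condition on the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

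\begin{document}
\maketitle

\begin{abstract}
\noindent For the $3D$ Navier--Stokes equations with linear multiplicative noise of convolution type, we find a necessary and sufficient condition on the symbol of the noise for small data in $BMO^{-1}$ to generate global solutions with the usual Lipschitz and decay estimate. (A moment assumption on the kernels is made if the symbol vanishes at the origin.) This extends a theorem of V.~Barbu and M.~R\"ockner from vorticities in $L^{3/2}$ to the Koch--Tataru class. It also lowers their constant $\sqrt{12}+3$ to the optimal value $\sqrt2$ and, for even kernels, removes their lower bound on the noise. If the symbol does not vanish at the origin, the data need not decay, and we determine the exact rate of decay of solutions and the exact tail exponent of the random smallness threshold.
\end{abstract}

\section{Introduction}\label{s1}

We study the stochastic Navier--Stokes system on $(0,\infty)\times\R^3$
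\begin{equation}\label{sns}
\begin{aligned}
&dX-\Delta X\,dt+(X\cdot\nabla)X\,dt=\sum_{i=1}^N B_iX\,d\beta_i(t)+\nabla\pi\,dt,\\
&\nabla\cdot X=0,\qquad X(0)=x,
\end{aligned}
\end{equation}
where $\beta=(\beta_1,\dots,\beta_N)$ is a Brownian motion with respect to a normal filtration $(\mathcal F_t)_{t\ge0}$ on $(\Omega,\mathcal F,\PP)$, and
$$B_iu=h_i*u+\lambda_iu,\qquad h_i\in L^1(\R^3;\R),\quad\lambda_i\in\R.$$
We write $v\cdot B=\sum_iv_iB_i$ and, following V.~Barbu and M.~R\"ockner \cite{BR}, we set
$$\Gamma(t)=\exp\Big(\beta(t)\cdot B-\frac t2\sum_{i=1}^NB_i^2\Big),\qquad S(t,s)=\Gamma(t)\Gamma^{-1}(s)e^{(t-s)\Delta}.$$
The substitution $X=\Gamma y$ removes the stochastic integral and leads to the random Navier--Stokes equation
\begin{equation}\label{rns}
X(t)=S(t,0)x-\int_0^tS(t,s)\Pi\dv(X(s)\otimes X(s))\,ds,
\end{equation}
where $\Pi$ is the Leray projector. In terms of $U=\curl X$ and of the Biot--Savart operator $K$, this is the random vorticity equation
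\begin{equation}\label{rv}
U(t)=S(t,0)U_0+\int_0^tS(t,s)\curl\big(K(U(s))\times U(s)\big)\,ds.
\end{equation}

The main theorem of \cite{BR} states that, if
\begin{equation}\label{old}
|\lambda_i|>(\sqrt{12}+3)|h_i|_1,\qquad i=1,\dots,N,
\end{equation}
then \eqref{rv} has a unique global solution, Lipschitz in $U_0$, for all $U_0$ in a ball of $L^{3/2}$ with a positive random radius. The purpose of the present work is to replace \eqref{old} by an exact condition and, at the same time, to enlarge the class of data to $BMO^{-1}$.

Without noise, small data in $L^3$ were treated by T.~Kato \cite{Ka} and small data in $BMO^{-1}$ by H.~Koch and D.~Tataru \cite{KT}. The solution of \cite{BR} was interpreted by means of rough paths in \cite{RZZ}, and the method was adapted to a gradient noise in \cite{MR}. For more general, possibly nonlinear, noise coefficients, global existence with high probability is known under smallness assumptions on the noise: see L.~Du and T.~Zhang \cite{DZ} for data in $\dot B^{3/p-1}_{p,r}(\R^3)$ with $p,r$ finite, and \cite{KX}, \cite{AKX} for data in $L^3$ and $H^{1/2}$ on the torus. A.~Agresti and M.~Veraar \cite{AV} treat transport noise on the torus in critical Besov spaces. Large data can be handled by means of a strong scalar noise \cite{GV}, \cite{RZZ0}, a suitable transport noise \cite{Ag}, or an additive noise built from the initial datum \cite{Ch}. The last paper also reaches $\dot B^{-1}_{\infty,\infty}$ on bounded time intervals. We are not aware of an earlier global result for \eqref{sns} in $BMO^{-1}$, or of a characterization of the admissible noises.

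We denote by $|\cdot|_p$ the norm of $L^p(\R^3)$, by $\xi$ the space variable and by $k$ the frequency. The symbol of $B_i$ is
$$b_i(k)=\lambda_i+\int_{\R^3}e^{-\ii k\cdot\xi}h_i(\xi)\,d\xi.$$
We put $b=(b_1,\dots,b_N)$, $\psi(k)=|k|^2+\frac12\sum_ib_i(k)^2$ and
\begin{equation}\label{a}
a(k)=\re\psi(k)=|k|^2+\tfrac12|\re b(k)|^2-\tfrac12|\im b(k)|^2 .
\end{equation}
Thus $S(t,0)$ has the symbol $\exp(\beta(t)\cdot b-t\psi)$. We also put $\lambda=(\lambda_1,\dots,\lambda_N)$, $H^2=\sum_i|h_i|_1^2$ and $\ell^2=\sum_i(|\lambda_i|+|h_i|_1)^2$.

Let $\cB(\xi,R)$ be the ball with center $\xi$ and radius $R$. For $0<T\le\infty$, the spaces $\cY_T$ and $\cX_T$ of \cite{KT} are defined by the norms
\begin{gather*}
\|F\|_{\cY_T}=\max\Big\{\sup_{0<t\le T}t|F(t)|_\infty,\ \sup_{\xi,\ 0<R^2\le T}\frac1{|\cB(\xi,R)|}\int_0^{R^2}\!\!\int_{\cB(\xi,R)}|F|\Big\},\\
\|u\|_{\cX_T}=\big\||u|^2\big\|_{\cY_T}^{1/2}.
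\end{gather*}
Initial data are always divergence free tempered distributions, and
$$[x]_T=\|e^{t\Delta}x\|_{\cX_T}.$$
Then $[\,\cdot\,]_\infty$ is the norm of $BMO^{-1}$, and $[\,\cdot\,]_1$ is the norm of the larger space $bmo^{-1}$. We have $[x]_T\le C_T[x]_1$ for $T<\infty$, and
\begin{equation}\label{emb}
[x]_T\le\sqrt T\,|x|_\infty,\qquad [K(U_0)]_\infty\le C|K(U_0)|_3\le C|U_0|_{\frac32}.
\end{equation}

For fixed $\omega$, a \emph{solution} on $[0,\tau)$ is a function $X$ which belongs to $\cX_T$ for all $T<\tau$, satisfies \eqref{rns}, and obeys $\lim_{T\to0}\|X\|_{\cX_T}<(2C_0)^{-1}$. Here $C_0$ is the absolute constant in \eqref{bil} below. Some restriction at $t=0$ is natural, since uniqueness in $\cX_T$ can fail even without noise \cite{CP}.

Our main result is the following.

\begin{theorem}\label{main}
Let $\lambda_i\in\R$ and $h_i\in L^1(\R^3)$. If $b(0)=0$, assume also that
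\begin{equation}\label{mom}
\int_{\R^3}|\xi|^{1+\alpha}|h_i(\xi)|\,d\xi<\infty,\quad i=1,\dots,N,\quad\text{for some }\alpha\in(0,1).
\end{equation}
Then the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] There is $c>0$ such that $a(k)\ge c|k|^2$ for all $k\in\R^3$.
\item[\rm(ii)] There is a random variable $Z$, $1\le Z<\infty$, such that, $\PP$-a.s., for all $x,\bar x$ with $[x]_\infty,[\bar x]_\infty\le Z^{-1}$, equation \eqref{rns} has unique global solutions $X,\bar X$, and
\begin{equation}\label{lip}
\sup_{t>0}\sqrt t\,|X(t)-\bar X(t)|_\infty\le Z\,[x-\bar x]_\infty.
\end{equation}
\end{itemize}
If {\rm(i)} fails, then, $\PP$-a.s., no finite number $Z$ has the property in {\rm(ii)}.

Moreover, suppose that {\rm(i)} holds and $b(0)\ne0$, and set
$$\kappa=\min_ka(k)>0,\qquad\theta_*=\min_k\frac{2a(k)}{|\re b(k)|^2}\in(0,1].$$
Then {\rm(ii)} holds with $[\,\cdot\,]_1$ in place of $[\,\cdot\,]_\infty$ throughout, with
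\begin{equation}\label{tail}
\E Z^\theta<\infty\quad\text{for all }\theta\in(0,\theta_*),
\end{equation}
and the corresponding solutions satisfy
\begin{equation}\label{decay}
\limsup_{t\to\infty}\frac1t\log|X(t)|_\infty\le-\kappa.
\end{equation}
Both exponents are optimal: equality in \eqref{decay} is attained, and every $Z$ for which this form of {\rm(ii)} holds satisfies $\PP(Z\ge r)\ge c'r^{-\theta_*}$ for all $r\ge1$, with $c'>0$.
\end{theorem}

Note that the necessity of (i) concerns estimate \eqref{lip}. We do not claim that solutions blow up when (i) fails. In Section \ref{s4} we return to \eqref{rv} and \eqref{sns}, and we also obtain a result for large data.

\begin{remark}\label{r1}
Condition (i) holds in each of the following cases:
\begin{itemize}
\item[(a)] all the $h_i$ are even, and $\lambda$ is arbitrary;
\item[(b)] $\sum_i\big(\int|\xi||h_i|\,d\xi\big)^2<2$, and $\lambda$ is arbitrary;
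\item[(c)] $|\lambda|\ge\sqrt2\,H$, in particular if $|\lambda_i|\ge\sqrt2\,|h_i|_1$ for all $i$.
\end{itemize}
Indeed, $\im b=0$ in case (a), and $|\im b_i(k)|\le|k|\int|\xi||h_i|\,d\xi$ in case (b). In case (c), $|\re b-\lambda|+|\im b|\le\sqrt2H\le|\lambda|$, so that $|\im b|\le|\re b|$. In this case $b(0)\neq0$ unless the noise vanishes, so no moment of $h_i$ is needed.

The constant $\sqrt2$ cannot be lowered. Let $N=1$, $0<\lambda<\sqrt2$, and let $h$ be the standard Gaussian density centered at $z$. For $k=3\pi z/(4|z|^2)$ we have $a(k)\to\frac12\lambda(\lambda-\sqrt2)<0$ as $|z|\to\infty$.
\end{remark}

\begin{remark}
If $b(0)\ne0$, then $\theta_*=1$ in cases (a) and (b). Under \eqref{old} we have $\theta_*\ge1-(\sqrt{12}+2)^{-2}>0.96$. For comparison, when $N=1$ the tail exponent given after Remark 1.2 in the arXiv version of \cite{BR} is at most $\frac1{18}$.
\end{remark}

In \cite{BR}, the norms of $\Gamma(t)$ and $\Gamma^{-1}(t)$ are estimated separately on the whole half line, and this is the origin of \eqref{old}. We do so only on bounded intervals. If $b(0)\ne0$, these intervals are linked through the moment Lyapunov exponent of $S$. The role of this exponent in finite dimensions is classical, see \cite{Ar}, \cite{BS}. If $b(0)=0$, there is no exponential decay. We then remove by conjugation only the difference between $\beta$ and a slowly varying path, and show that the nonlinearity is almost invariant under this conjugation.

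\section{Proof of Theorem \ref{main}: necessity and the case $b(0)\ne0$}\label{s2}

For a convolution with a finite measure, and for its symbol, $\|\cdot\|$ denotes the total variation of the measure. This norm is submultiplicative, is invariant under dilations of $k$, and dominates the operator norm in every $L^p$. We have $\|e^{v\cdot b}\|\le e^{\ell|v|}$ for $v\in\R^N$. We shall use the Beurling--Gelfand spectral radius formula (see \cite{Ru}): if $g$ is the Fourier transform of an integrable function, then
\begin{equation}\label{gelf}
\lim_{n\to\infty}\|g^n\|^{1/n}=\max_k|g(k)|.
\end{equation}

Given a positive definite quadratic form $q$, let $e^{-tq(D)}$ be the operator with symbol $e^{-tq(k)}$. The kernel $\mathcal K_t$ of $e^{-tq(D)}\Pi\dv$ satisfies the standard bounds
\begin{equation}\label{oseen}
|\nabla^j\mathcal K_t(\xi)|\le C_j(\sqrt t+|\xi|)^{-4-j},\qquad|\nabla^j\mathcal K_t|_1\le C_jt^{-\frac{1+j}2}.
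\end{equation}
We set $\cD_qF(t)=\int_0^t\mathcal K_{t-s}*F(s)\,ds$, and write $\cD$ if $q=|k|^2$. In that case the first lemma is the main estimate of \cite{KT}. We recall its proof, with the energy argument of \cite{KL}, because we need it for general $q$.

\begin{lemma}\label{lKT}
We have $\|\cD_qF\|_{\cX_T}\le C_q\|F\|_{\cY_T}$ for all $0<T\le\infty$.
\end{lemma}

\begin{proof}
Let $\|F\|_{\cY_T}=1$. By scaling and translation, it is enough to bound $|\cD_qF(1,0)|$ and $\int_0^1\int_{\cB(0,1)}|\cD_qF|^2$ when $T\ge1$. For the first quantity we use the $L^1$ bound in \eqref{oseen} if $s>\frac12$. If $s<\frac12$, we use the pointwise bound and sum over unit cubes. The same summation shows that the part of $F$ outside $\cB(0,2)$ gives a bounded contribution on $(0,1)\times\cB(0,1)$.

Let therefore $F$ be supported in $\cB(0,2)$, and set $V(t)=\int_0^te^{-(t-s)q(D)}F(s)\,ds$. The first argument, applied to the Gaussian kernel and rescaled, gives $|V|\le C$. By Plancherel's theorem and the energy identity,
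$$\int_0^1|\cD_qF|_2^2\,dt\le C\int_0^1|\nabla V|_2^2\,dt\le C\int_0^1\!\!\int|F||V|\le C.$$
The identity is applied first to $1_{\{t>\ve\}}F$, and then $\ve\to0$.
\end{proof}

For $T<\infty$ we put
$$G=G_T=\exp\Big(\ell\sum_i\sup_{t\le T}|\beta_i(t)|+\tfrac12\ell^2T\Big).$$
All moments of $G$ are finite, with bounds depending only on $N$ and an upper bound for $\ell^2T$. Expanding the exponential, we see that the kernels of all the operators $\Gamma^{\pm1}(t)$, $t\le T$, are dominated by a single positive measure of mass at most $G$. The norms of $\cX_T$ and $\cY_T$ are monotone and translation invariant, so $\Gamma^{\pm1}$ acts on these spaces with norm at most $G$. The integral in \eqref{rns} is $\cN(X,X)$, where $\cN(u,v)=\Gamma\cD(\Gamma^{-1}(u\otimes v))$. By Lemma \ref{lKT} and \eqref{oseen}, there is an absolute constant $C_0$ such that
\begin{equation}\label{bil}
\begin{aligned}
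\|\cN(u,v)\|_{\cX_T}&\le C_0G^2\|u\|_{\cX_T}\|v\|_{\cX_T},\\
\sup_{t\le T}|\cN(u,v)(t)|_\infty&\le C_0G^2\|u\|_{\cX_T}\sup_{t\le T}|v(t)|_\infty,
\end{aligned}
\end{equation}
and the same bounds hold for $\cN(v,u)$.

Since $G_T\to1$ as $T\to0$, the first inequality shows that two solutions with the same datum agree near $t=0$. At a positive time $s$, equation \eqref{rns} can be restarted with the path $\beta(s+\cdot)-\beta(s)$. The restarted solutions are bounded, so their $\cX_T$ norms tend to $0$ with $T$, and the same argument applies. Hence solutions are unique.

\begin{lemma}\label{lloc}
Let $0<\delta\le1$ and $[x]_T,[\bar x]_T\le\delta/(8C_0G^4)$. Then the Picard iterates for \eqref{rns} converge in $\cX_T$ to solutions $X,\bar X$, and
\begin{equation}\label{loc1}
\|X-\bar X\|_{\cX_T}\le2G[x-\bar x]_T.
\end{equation}
If, in addition, $x,\bar x\in L^\infty$, then
\begin{align}
\sup_{t\le T}|X(t)-\bar X(t)|_\infty&\le2G|x-\bar x|_\infty,\label{loc2}\\
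|X(T)-\bar X(T)|_\infty&\le(\|S(T,0)\|+\delta)|x-\bar x|_\infty.\label{loc3}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=\max\{[x]_T,[\bar x]_T\}$. We have $\|S(\cdot,0)x\|_{\cX_T}\le G[x]_T$. By \eqref{bil}, the map $u\mapsto S(\cdot,0)x-\cN(u,u)$ preserves the ball of radius $2G\rho$ in $\cX_T$, and its Lipschitz constant there is at most $4C_0G^3\rho\le\delta/(2G)\le\frac12$. This gives existence and \eqref{loc1}. By the second line of \eqref{bil}, the same Lipschitz constant is valid for the supremum norm. Hence, for bounded data, the iterates are uniformly bounded and \eqref{loc2} holds. Consequently, the two nonlinear terms differ by at most $\delta|x-\bar x|_\infty$, which is \eqref{loc3}.
\end{proof}

\begin{lemma}\label{llyap}
For each $\theta>0$,
$$\limsup_{n\to\infty}\frac1n\log\E\|S(n,0)\|^\theta\le\Lambda(\theta):=\max_k\Big(\frac{\theta^2}2|\re b(k)|^2-\theta a(k)\Big).$$
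\end{lemma}

\begin{proof}
For $v\in\R^N$ let $\phi_n(v)=\frac1n\log\|e^{n(v\cdot b-\psi)}\|$, so that $\|S(n,0)\|=e^{n\phi_n(\beta(n)/n)}$. The kernel of $e^{v\cdot b-\psi}$ is the convolution of a Gaussian with a finite measure. By \eqref{gelf},
$$\phi_n(v)\to\phi(v):=\max_k\big(v\cdot\re b(k)-a(k)\big).$$
All the $\phi_n$ are Lipschitz with constant $\ell$. Hence the convergence is locally uniform and, given $\ve\in(0,\frac14)$, we have $\theta\phi_n(v)\le\theta\phi(v)+\ve(1+|v|^2)$ for all $v$ when $n$ is large. For such $n$,
\begin{align*}
\E\|S(n,0)\|^\theta&=\Big(\frac n{2\pi}\Big)^{N/2}\int_{\R^N}e^{n(\theta\phi_n(v)-|v|^2/2)}dv\\
&\le C_\ve\exp\Big(n\ve+n\sup_v\big(\theta\phi(v)-\tfrac{1-4\ve}2|v|^2\big)\Big).
\end{align*}
The supremum equals $\max_k\big(\frac{\theta^2}{2(1-4\ve)}|\re b(k)|^2-\theta a(k)\big)$. Since $b$ is bounded, we conclude by letting $\ve\to0$.
\end{proof}

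\begin{lemma}\label{liter}
Let $T>0$ and $\theta,\delta,\mu\in(0,1)$ satisfy $\E(\|S(T,0)\|+\delta)^\theta\le\mu$. Then there are $\ve>0$ and a random variable $W\ge1$, depending only on $\beta$, such that data with $[x]_T,[\bar x]_T\le W^{-1}$ generate global solutions, and
$$\|X-\bar X\|_{\cX_T}+\sup_{t\ge T}\sqrt T\,e^{\ve t/T}|X(t)-\bar X(t)|_\infty\le W[x-\bar x]_T.$$
Moreover, $\E W^\theta$ is bounded in terms of $N,\theta,\delta,\mu$ and an upper bound for $\ell^2T$.
\end{lemma}

\begin{proof}
Let $A_n=\|S((n+1)T,nT)\|$, and let $G^{(n)}$ be the value of $G_T$ for the path $\beta(nT+\cdot)-\beta(nT)$. The pairs $(A_n,G^{(n)})$, $n\ge0$, are independent and identically distributed. Choose $\ve$ with $e^{\ve\theta}\mu<1$, and set
\begin{gather*}
P_0=1,\qquad P_n=2G^{(0)}\prod_{j=1}^{n-1}(A_j+\delta)\quad(n\ge1),\\
W=\max\{4,8C_0/\delta\}\,\sup_{n\ge0}e^{\ve(n+1)}(G^{(n)})^4P_n.
\end{gather*}
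For $n\ge1$, independence gives $\E((G^{(n)})^4P_n)^\theta\le\E G^{4\theta}\,\E(2G)^\theta\mu^{n-1}$. Replacing the supremum in $W^\theta$ by a sum, we obtain the moment bound.

We claim that all solutions with data as in the statement exist on $[0,nT]$, and
$$\sqrt T\,|X(nT)-\bar X(nT)|_\infty\le P_n[x-\bar x]_T,\qquad n\ge1.$$
For $n=1$ this follows from \eqref{loc1}. Suppose that it holds for some $n$. Comparing with the zero solution and using \eqref{emb}, we get
$$[X(nT)]_T\le P_n/W\le\delta/(8C_0(G^{(n)})^4),$$
and likewise for $\bar X$. So Lemma \ref{lloc} applies on $[nT,(n+1)T]$, and \eqref{loc3} proves the claim for $n+1$. On the same interval, \eqref{loc2} yields
$$\sqrt T\,|X(t)-\bar X(t)|_\infty\le2G^{(n)}P_n[x-\bar x]_T\le\tfrac12We^{-\ve(n+1)}[x-\bar x]_T.$$
Together with \eqref{loc1}, this proves the lemma.
\end{proof}

\noindent{\bf Sufficiency of (i) when $b(0)\ne0$.} Since $b(0)$ is real, $a(0)=\frac12|b(0)|^2>0$. Since $a$ is continuous and $b$ is bounded, (i) implies that the minima defining $\kappa$ and $\theta_*$ are attained and positive, and $k=0$ shows that $\theta_*\le1$. For $0<\theta<\theta_*$ we have $\Lambda(\theta)\le-\theta(1-\theta/\theta_*)\kappa<0$. By Lemma \ref{llyap}, the hypothesis of Lemma \ref{liter} holds for a large integer $T$ and a small $\delta$. Because $[\,\cdot\,]_T\le C_T[\,\cdot\,]_1$, statement (ii) holds for the norm $[\,\cdot\,]_1$, and hence for $[\,\cdot\,]_\infty$, with a constant multiple $Z_\theta$ of $W$. The statement remains true if $Z$ is increased. Thus $Z=2\inf_jZ_{\theta_j}$, where $\theta_j\uparrow\theta_*$, is admissible and satisfies \eqref{tail}.

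To prove \eqref{decay}, take now any integer $T\ge1$ and any rational $\delta\in(0,1)$, and define $A_n$, $G^{(n)}$ accordingly. We already know that $|X(t)|_\infty$ decays exponentially, while $G^{(n)}=e^{o(n)}$, $\PP$-a.s. So Lemma \ref{lloc} applies on $[nT,(n+1)T]$ for all large $n$. By \eqref{loc2}, \eqref{loc3}, the law of large numbers and Jensen's inequality,
$$\limsup_{t\to\infty}\frac1t\log|X(t)|_\infty\le\frac1T\,\E\log(A_0+\delta)\le\frac1{\theta T}\log\E(A_0+\delta)^\theta.$$
We let $\delta\to0$, then $T\to\infty$, and finally $\theta\to0$. Since $\Lambda(\theta)/\theta\to-\kappa$, we obtain \eqref{decay}.

\medskip\noindent{\bf Necessity of (i) and optimality.} Here $b(0)$ is arbitrary. Let $k\in\R^3$, let $\mathbf e$ be a unit vector orthogonal to $k$, and let $x=\ve\mathbf e\cos(k\cdot\xi)$. The nonlinear term vanishes on the shear flow $S(t,0)x$, which is therefore the solution of \eqref{rns}. Thus
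\begin{equation}\label{wave}
|X(t)|_\infty=\ve\exp\big(\beta(t)\cdot\re b(k)-ta(k)\big).
\end{equation}
We have $[x]_1\le\ve$, and $[x]_\infty\le\ve/|k|$ if $k\ne0$. Taking $\ve$ small and $\bar x=0$, we see that any $Z$ as in (ii) satisfies
\begin{equation}\label{low}
Z\ge\sqrt t\,|k|\exp\big(\beta(t)\cdot\re b(k)-ta(k)\big),\qquad t>0,\ k\ne0.
\end{equation}

If (i) fails, there are $k_n\ne0$, $n\ge2$, with $a(k_n)\le|k_n|^2/n$. They are bounded, since $a(k)\ge|k|^2-\ell^2/2$. Hence $t_n=n/|k_n|^2\to\infty$, and \eqref{low} gives $Z\ge\sqrt n\,e^{\zeta_n-1}$ with $\zeta_n=\beta(t_n)\cdot\re b(k_n)$. As $\PP(\zeta_n\ge0)\ge\frac12$, the event $\{\limsup\zeta_n>-\infty\}$ has probability at least $\frac12$. Since $b$ is bounded, it is a tail event for the increments of $\beta$. So it has probability one, and $Z=\infty$, $\PP$-a.s.

Finally, assume (i) and $b(0)\ne0$. If $a(k)=\kappa$, then \eqref{wave} gives equality in \eqref{decay}. If $k$ realizes the minimum $\theta_*$, then \eqref{wave} shows that every $Z$ admissible for $[\,\cdot\,]_1$ satisfies $Z\ge\sup_{t\ge1}e^{\zeta(t)}$, where $\zeta(t)=\beta(t)\cdot\re b(k)-ta(k)$. The supremum of $\zeta$ over $[0,\infty)$ is exponentially distributed with parameter $\theta_*$. By the Markov property, $\PP(Z\ge r)\ge\PP(\zeta(1)\ge0)\,r^{-\theta_*}$ for $r\ge1$. \qed

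\begin{remark}
Assumption \eqref{mom} cannot be replaced by the existence of all moments of order less than one. Let $N=1$, $\lambda=1$, and let $-h$ be the Poisson kernel, so that $b(k)=1-e^{-|k|}$. Then (i) holds. However, for $|k|=t^{-1/2}$, the right hand side of \eqref{low} is $\PP$-a.s.\ unbounded, by the law of the iterated logarithm. We do not know whether a moment of order exactly one is enough.
\end{remark}

\begin{remark}
If $\min a=a(k_0)=-\varrho<0$, then \eqref{lip} fails already for small multiples $\ve x$ of a Schwartz field with $\hat x(k_0)\ne0$. Otherwise, letting $\ve\to0$ and using \eqref{bil}, \eqref{loc1}, we would find that $u_n=S(n,0)x$ is bounded in $L^\infty$. But $|u_n|_2\ge e^{\varrho n+o(n)}$ by Plancherel's theorem, and $|u_n|_1\le e^{n\phi_n(\beta(n)/n)}|x|_1=e^{\varrho n+o(n)}$. Hence $|u_n|_\infty\ge|u_n|_2^2/|u_n|_1\to\infty$, $\PP$-a.s.
\end{remark}

\section{Proof of Theorem \ref{main}: the case $b(0)=0$}\label{s3}

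In this section we assume (i), \eqref{mom} and $b(0)=0$, and we write $\jp t=2+t$. Let $m_i=\int zh_i(z)\,dz$, and define $r=(r_1,\dots,r_N)$, $q$ and $r_0$ by
\begin{gather*}
r_i(k)=b_i(k)+\ii m_i\cdot k=\int(e^{-\ii k\cdot z}-1+\ii k\cdot z)h_i(z)\,dz,\\
q(k)=|k|^2-\frac12\sum_i(m_i\cdot k)^2,\qquad r_0=\psi-q=\frac12\sum_ir_i\,(b_i-\ii m_i\cdot k).
\end{gather*}
Then $q(k)=\lim_{s\to0}s^{-2}a(sk)\ge c|k|^2$. Note that $c\le1$, and set $\nu=c/5$. The first lemma compares the linear evolution along a slowly varying path with the semigroup $e^{-tq(D)}$.

\begin{lemma}\label{lker}
For each $\ve>0$ there are $\delta\in(0,1)$ and $C$ such that
$$\big\|(e^{-\sigma\psi+v\cdot r}-e^{-\sigma q})\,e^{\nu\sigma|k|^2}\big\|\le C\jp\sigma^{-\alpha/2}e^{\ve|v|^2/\sigma}$$
for all $\sigma>0$ and all $v\in\R^N$ with $|v|\le\delta\sigma$.
\end{lemma}

\begin{proof}
The kernels of $e^{v\cdot r}$ and $e^{v\cdot b}$ differ by a translation, so $\|e^{v\cdot r}\|\le e^{\ell|v|}$. For $\sigma\le1$, each of the two terms is therefore bounded. Let $\sigma\ge1$.

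For a Schwartz function $g$ and $\rho>0$, Taylor's formula gives
$$\|(e^{-\ii k\cdot z}-1+\ii k\cdot z)g(k/\rho)\|\le C_g\min\{\rho|z|,\rho^2|z|^2\}\le C_g(\rho|z|)^{1+\alpha}.$$
Also, $b_i-\ii m_i\cdot k=-\ii k\cdot\int zh_i(z)\big(1+\int_0^1e^{-\ii sk\cdot z}ds\big)dz$, and the last integral in $z$ has finite norm. Hence
\begin{equation}\label{tay}
\|r_i\,g(\cdot/\rho)\|\le C_g\rho^{1+\alpha}\quad(1\le i\le N),\qquad\|r_0\,g(\cdot/\rho)\|\le C_g\rho^{2+\alpha}.
\end{equation}
Let $\chi$ be smooth, $0\le\chi\le1$, equal to $1$ on $\cB(0,1)$ and supported in $\cB(0,2)$, and let $\chi_\rho=\chi(\cdot/\rho)$. Put $f_0=r_0\chi_{2\rho}/|k|^2$ and $f=r\chi_{2\rho}/|k|$. Decomposing $\chi_{2\rho}$ into dyadic annuli and summing \eqref{tay}, we get $\|f_0\|+\|f\|\le C\rho^\alpha$.

We first multiply the symbol in the statement by $\chi_\rho$. With $p=-\sigma r_0+v\cdot r$ and $g_\sigma=e^{-\nu\sigma|k|^2}$, the product equals
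$$\chi_\rho e^{-\sigma(q-4\nu|k|^2)}\cdot pg_\sigma\cdot\int_0^1\big(e^{-s\sigma|k|^2f_0}g_\sigma\big)\big(e^{s|k|v\cdot f}g_\sigma\big)\,ds.$$
The first factor has bounded norm, and $\|pg_\sigma\|\le C\sigma^{-\alpha/2}(1+|v|/\sqrt\sigma)$ by \eqref{tay}. Since $|k|e^{-|k|^2}$ has an integrable kernel,
$$\big\||k|^jg_\sigma\big\|\le\big\||k|g_{\sigma/j}\big\|^j\le(Cj/\sigma)^{j/2},\qquad j\ge1.$$
We expand the two exponentials under the integral and use $j^j\le e^jj!$. With $C'$ independent of $\rho$, we find
\begin{align*}
\|e^{-s\sigma|k|^2f_0}g_\sigma\|&\le\sum_{j\ge0}(C'\rho^\alpha)^j,\\
\|e^{s|k|v\cdot f}g_\sigma\|&\le\sum_{j\ge0}\frac{(C'\rho^\alpha|v|/\sqrt\sigma)^j}{\sqrt{j!}}\le\sqrt2\exp\big((C'\rho^\alpha)^2|v|^2/\sigma\big),
\end{align*}
the last step by the Cauchy--Schwarz inequality. We fix $\rho$ so that $C'\rho^\alpha\le\frac12$ and $(C'\rho^\alpha)^2\le\frac\ve2$. This gives the required bound for the low frequencies.

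For the remaining part, let $\Psi$ be $\psi$ or $q$, and let $g=(1-\chi_{\rho/2})e^{-\Psi+\nu|k|^2}$. It has an integrable kernel, and $\max|g|<1$ by (i). Moreover,
$$(1-\chi_\rho)g^j=(1-\chi_\rho)e^{-j(\Psi-\nu|k|^2)},\qquad j\ge1.$$
By \eqref{gelf} and the bound for $\sigma\le1$, there is $c_1>0$ such that $\|(1-\chi_\rho)e^{-\sigma(\Psi-\nu|k|^2)}\|\le Ce^{-2c_1\sigma}$. If $\ell\delta\le c_1$, the high frequencies thus contribute at most $Ce^{-c_1\sigma}$.
\end{proof}

For almost every $\omega$ there is an integer $M=M(\omega)\ge1$ such that
\begin{equation}\label{mod}
|\beta(t)-\beta(s)|\le M\sqrt{(1+t-s)\log(3+t)},\qquad0\le s\le t.
\end{equation}
Indeed, for integers $0\le j<n$ and $C$ large, the oscillation of $\beta$ on $[j,n]$ exceeds $C\sqrt{(n-j)\log(3+n)}$ with probability $O(n^{-3})$, and the Borel--Cantelli lemma applies.

\begin{lemma}\label{lpath}
Assume \eqref{mod}. Given $\delta>0$, there are $L\ge3$ and a path $\gamma$ with $\gamma(0)=0$ such that, for $0\le s\le t$,
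\begin{gather*}
|\gamma(t)-\gamma(s)|\le\min\big\{\delta(t-s),\ 6M\sqrt{(t-s)\log(L+t)}\big\},\\
|\beta(t)-\gamma(t)|\le2M\sqrt L\log(L+t).
\end{gather*}
\end{lemma}

\begin{proof}
Take $L\ge3$ with $2M/\sqrt L\le\delta$. Let $t_0=0$, $t_{j+1}=t_j+L\log(L+t_j)$, and let $\gamma$ be the linear interpolation of $\beta$ at these nodes. Since $L+t_{j+1}\le(L+t_j)^2$, the oscillation of $\beta$ on $[t_j,t_{j+1}]$ is at most $2M\sqrt L\log(L+t_j)$. This gives the last inequality, and also $|\gamma'|\le2M/\sqrt L\le\delta$. On a subinterval of $[t_j,t_{j+1}]$ of length $u$, the increment of $\gamma$ is therefore at most $2Mu/\sqrt L\le2M\sqrt{u\log(L+t_j)}$. Any $[s,t]$ consists of at most two such subintervals and of at most one interval between nodes. The latter has length at least $1$, and we apply \eqref{mod} to it.
\end{proof}

For $w=\beta(t)-\gamma(t)$, the norms of $e^{\pm w\cdot B}$ may be as large as a high power of $t$. The next lemma shows that this growth is not seen by functions which are smooth at the scale $\sqrt t$. We set
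$$Q_w(u,v)=e^{-w\cdot B}\big(e^{w\cdot B}u\otimes e^{w\cdot B}v\big),\qquad|u|_{(t)}=\sum_{j=0}^{2n}\jp t^{j/2}|\nabla^ju|_\infty.$$

\begin{lemma}\label{lcomm}
Let $C_1>0$, and let $n\ge8\ell C_1+1$ be an integer. There is $C$ such that, for $t\ge0$ and $|w|\le C_1\log\jp t$,
$$|e^{w\cdot B}u|_\infty\le C|u|_{(t)},\qquad|Q_w(u,v)-u\otimes v|_{(t)}\le C\jp t^{-1/4}|u|_{(t)}|v|_{(t)}.$$
\end{lemma}

\begin{proof}
Let $\tau_z$ be the translation by $z$. Since $b(0)=0$, we have $B_i=\int h_i(z)(\tau_z-I)\,dz$. On functions of $(\xi',\xi'')\in\R^6$, with translations $\tau_z'$, $\tau_z''$ in the two variables, consider
\begin{align*}
J_i&=\int h_i(z)\big[(\tau'_z-I)+(\tau''_z-I)-(\tau_z'\tau_z''-I)\big]dz\\
&=-\int h_i(z)(\tau_z'-I)(\tau_z''-I)\,dz.
\end{align*}
Let $\Phi=u(\xi')\otimes v(\xi'')$. By the first expression, $Q_w(u,v)$ is the restriction of $e^{w\cdot J}\Phi$ to the diagonal $\xi'=\xi''$. By the second, $w\cdot J$ has norm at most $4\ell|w|$ on bounded functions and, since the $h_i$ have a first moment,
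$$|(w\cdot J)^j\Phi|_\infty\le(C|w|)^j|\nabla^ju|_\infty|v|_\infty.$$
Taylor's formula for the exponential now yields
\begin{align*}
|Q_w(u,v)-u\otimes v|_\infty&\le C\Big(\sum_{j=1}^{n-1}|w|^j|\nabla^ju|_\infty+e^{4\ell|w|}|w|^n|\nabla^nu|_\infty\Big)|v|_\infty\\
&\le C\jp t^{-1/4}\sum_{j=1}^n\jp t^{j/2}|\nabla^ju|_\infty\,|v|_\infty,
\end{align*}
because $e^{4\ell|w|}\le\jp t^{(n-1)/2}$. The same holds with the roles of $u$ and $v$ exchanged. Now $Q_w$ commutes with translations, so it obeys the Leibniz rule. In each term of a derivative of order at most $2n$, one of the two factors carries at most $n$ derivatives, and we place the additional derivatives on that factor. This proves the second estimate. The first follows from the same Taylor expansion, with $B$ in place of $J$.
\end{proof}

We now prove (ii). We fix $\omega$ such that \eqref{mod} holds, and allow the constants to depend on $M$. We take $\delta$ from Lemma \ref{lker} with $36M^2\ve=\alpha/8$, and then $\gamma$ from Lemma \ref{lpath}. The path $w=\beta-\gamma$ satisfies $|w(t)|\le C_1\log\jp t$ for some $C_1$, and we fix $n$ as in Lemma \ref{lcomm}.

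\medskip\noindent{\bf Step 1. Smooth data.} Suppose that $\|x\|_*:=[x]_\infty+|x|_{(0)}$ is small. Let $\Theta(t)$ be the translation by $\sum_i\gamma_i(t)m_i$. Since $\beta\cdot b=w\cdot b-\ii\sum_i\gamma_im_i\cdot k+\gamma\cdot r$, the substitution $X(t)=e^{w(t)\cdot B}\Theta(t)y(t)$ turns \eqref{rns} into
\begin{equation}\label{yeq}
y(t)=E(t,0)x-\int_0^tE(t,s)\Pi\dv Q_{w(s)}(y(s),y(s))\,ds,
\end{equation}
where $E(t,s)$ has the symbol $\exp(-(t-s)\psi+(\gamma(t)-\gamma(s))\cdot r)$. By Lemmas \ref{lker} and \ref{lpath},
\begin{equation}\label{split}
\begin{gathered}
E(t,s)=e^{-(t-s)q(D)}+R(t,s)e^{\nu(t-s)\Delta},\\
\|R(t,s)\|\le C\jp{t-s}^{-\alpha/2}\jp t^{\alpha/8}.
\end{gathered}
\end{equation}
We solve \eqref{yeq} in the Banach space $\cW$ with the norm
$$\|y\|_\cW=\|y\|_{\cX_\infty}+\sup_{t>0}\jp t^{1/2}|y(t)|_{(t)}.$$
Since $\jp t^{-1-\alpha/2}$ is integrable,
\begin{equation}\label{fast}
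\|y\|_\cW\le C\sup_{t>0}\jp t^{\frac12+\frac\alpha4}|y(t)|_{(t)}.
\end{equation}

Consider first the linear term. By the definition of $[x]_\infty$ and the smoothing of the heat semigroup, $\|e^{\nu t\Delta}x\|_\cW\le C\|x\|_*$. We have $e^{-tq(D)}x=\varphi_t*e^{\nu t\Delta}x$, where $\varphi_t$ is a centered Gaussian density at the scale $\sqrt t$. For $t\le R^2$,
$$\varphi_t*1_{\cB(\xi,R)}\le C(1+|\cdot-\xi|/R)^{-4}.$$
By Jensen's inequality and a covering by balls of radius $R$, it follows that $\|e^{-tq(D)}x\|_\cW\le C\|x\|_*$. The term containing $R(t,0)$ is estimated by \eqref{split} and \eqref{fast}. Thus
\begin{equation}\label{lin}
\|E(\cdot,0)x\|_\cW\le C\|x\|_*.
\end{equation}

Next let $\|y\|_\cW,\|z\|_\cW\le1$ and $F(s)=Q_{w(s)}(y(s),z(s))$. By Lemma \ref{lcomm}, $|F(s)-y(s)\otimes z(s)|_{(s)}\le C\jp s^{-5/4}$, which is integrable. Therefore
$$\|F\|_{\cY_\infty}\le C,\qquad|F(s)|_{(s)}\le C\jp s^{-1}.$$
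Lemma \ref{lKT} gives $\|\cD_qF\|_{\cX_\infty}\le C$. For $t\le2$, \eqref{oseen} gives $|\cD_qF(t)|_{(t)}\le C$. For $t\ge2$ we write
$$\cD_qF(t)=e^{-\frac t2q(D)}\cD_qF(t/2)+\int_{t/2}^t\mathcal K_{t-s}*F(s)\,ds.$$
We put the derivatives on the Gaussian in the first term and on $F$ in the second, and obtain $|\cD_qF(t)|_{(t)}\le Ct^{-1/2}$. Hence $\|\cD_qF\|_\cW\le C$.

To treat the remainder in \eqref{split}, observe that
$$|e^{\nu(t-s)\Delta}\Pi\dv F(s)|_{(t)}\le C(t-s)^{-1/2}|F(s)|_{(s)}.$$
Indeed, if $\jp s\ge\jp t/2$ we put the derivatives on $F$. Otherwise $t-s>\jp t/2$, and we put them on the kernel. The remainder thus contributes, in the norm $|\cdot|_{(t)}$, at most
$$C\jp t^{\frac\alpha8}\int_0^t(t-s)^{-\frac{1+\alpha}2}\jp s^{-1}ds\le C\jp t^{-\frac12-\frac{3\alpha}8}\log\jp t\le C\jp t^{-\frac12-\frac\alpha4}.$$
By \eqref{fast}, the bilinear map in \eqref{yeq} is bounded on $\cW$. Together with \eqref{lin}, the contraction principle gives, for small $\|x\|_*$ and $\|\bar x\|_*$, solutions with $\|y-\bar y\|_\cW\le C\|x-\bar x\|_*$. By the first estimate of Lemma \ref{lcomm},
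\begin{equation}\label{step1}
\sup_{t>0}\jp t^{1/2}|X(t)-\bar X(t)|_\infty\le C\|x-\bar x\|_*.
\end{equation}

\noindent{\bf Step 2. Data in $BMO^{-1}$.} We use Lemma \ref{lloc} on $[0,1]$, and then Step 1 for the Brownian motion $\beta(1+\cdot)-\beta(1)$. It remains to check that $x\mapsto X(1)$ is Lipschitz from the ball $[x]_\infty\le(8C_0G_1^4)^{-1}$ to the norm $\|\cdot\|_*$. The constants may now depend on $G_1$ as well.

Let $F=\Gamma^{-1}(X\otimes X)$ for $t\le1$ and $F=0$ for $t>1$. Extension by zero is bounded from $\cY_1$ to $\cY_\infty$. By \eqref{loc1} and Lemma \ref{lKT}, $u=e^{t\Delta}x-\cD F\in\cX_\infty$ is a Lipschitz function of $x$. We have $X(1)=\Gamma(1)u(1)$ and $e^{t\Delta}u(1)=u(1+t)$. The shift $u\mapsto u(1+\cdot)$ is bounded on $\cX_\infty$: for $R\le1$ use the supremum bound, and for $R\ge1$ use $[1,1+R^2]\subset[0,2R^2]$. Hence $[X(1)-\bar X(1)]_\infty\le C[x-\bar x]_\infty$.

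By \eqref{loc1}, $X$ is also a bounded Lipschitz function of $x$ with values in $L^\infty([\frac12,1]\times\R^3)$. By \eqref{oseen}, for $t\le1$ the operator $e^{t\Delta}\Pi\dv$ maps $L^\infty$ to the H\"older space $C^{1/4}$, and $C^\varrho$ to $C^{\varrho+1/2}$ for $\varrho=\frac14,\frac34,\frac54,\dots$, with norm $O(t^{-3/4})$. These spaces are algebras on which $\Gamma^{\pm1}(t)$ is bounded. Restarting \eqref{rns} at finitely many increasing times in $[\frac12,1)$, we gain this regularity at each step, both for solutions and for their differences. Thus $|X(1)-\bar X(1)|_{(0)}\le C[x-\bar x]_\infty$.

Now \eqref{loc1} and \eqref{step1} give (ii). The resulting $Z$ depends on $\omega$ only through $M$ (for the shifted path) and an integer bound for $G_1$, so it can be chosen as a measurable function of $\beta$. The proof of Theorem \ref{main} is complete. \qed

\section{The vorticity equation and the It\^o equation}\label{s4}

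We first return to the setting of \cite{BR}. For $\frac32<p<3$, let
$$\|U\|_{p,T}=\sup_{0<t\le T}\Big(|U(t)|_{\frac32}+t^{1-\frac3{2p}}|U(t)|_p+t^{\frac32(1-\frac1p)}|\nabla U(t)|_p\Big).$$
For $T=\infty$, this dominates the norm of the space $\mathcal Z_p$ used there.

\begin{corollary}\label{cv}
Under the assumptions of Theorem \ref{main}, suppose that {\rm(i)} holds. Then, $\PP$-a.s., the following is true for every divergence free $U_0\in L^{3/2}$ with $Z[K(U_0)]_\infty\le1$. If $X$ is the solution with datum $x=K(U_0)$, then $U=\curl X$ is a global solution of \eqref{rv}, $X=K(U)$, and $\|U\|_{p,T}<\infty$ for all $T<\infty$. If $b(0)\ne0$, then also
$$\limsup_{t\to\infty}\frac1t\log\big(|U(t)|_{\frac32}+|U(t)|_p+|\nabla U(t)|_p\big)\le-\kappa,$$
and so $\|U\|_{p,\infty}<\infty$. Under \eqref{old}, $\|\Gamma^{-1}U\|_{p,\infty}<\infty$ as well.
\end{corollary}

\begin{proof}
By \eqref{emb} and the density of $L^3\cap L^\infty$ in $L^3$, $[x]_T\to0$ as $T\to0$. Let $X_j$ be the Picard iterates of Lemma \ref{lloc}, and $U_j=\curl X_j$. Then $\|X_j\|_{\cX_T}\le2G[x]_T$. By \eqref{oseen} and induction, each $X_j$ is divergence free and bounded in $L^3$, so $X_j=K(U_j)$ as soon as $U_j\in L^{3/2}$. Also,
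$$U_{j+1}(t)=S(t,0)U_0+\int_0^tS(t,s)\curl(X_j\times U_j)\,ds.$$
The Gagliardo--Nirenberg inequality $|\nabla X_j|_{2p}^2\le C|X_j|_\infty|\nabla^2X_j|_p$ and the Calder\'on--Zygmund inequality give
\begin{equation}\label{gn}
|\nabla(X_j\times U_j)|_p\le C|X_j|_\infty|\nabla U_j|_p.
\end{equation}
We put the curl on the heat kernel. To estimate $\nabla U_{j+1}$, we put the gradient on the kernel for $s<t/2$ and use \eqref{gn} for $s>t/2$. All the time integrals converge since $p<3$, and we get
$$\|U_{j+1}-S(\cdot,0)U_0\|_{p,T}\le CG^3[x]_T\|U_j\|_{p,T}.$$
Since $\|S(\cdot,0)U_0\|_{p,T}\le CG|U_0|_{3/2}$, the $U_j$ are bounded in this norm if $G^4[x]_T$ is small. In the limit, $X=K(U)$, equation \eqref{rv} holds, and
\begin{equation}\label{pers}
\|U\|_{p,T}\le CG|U_0|_{\frac32},\qquad|U(T)|_{\frac32}\le\big(\|S(T,0)\|+CG^4[x]_T\big)|U_0|_{\frac32}.
\end{equation}
On a compact subinterval of $(0,\infty)$ the function $X$ is bounded, so the argument can be restarted at any point with a fixed step. This proves the first assertion.

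If $b(0)\ne0$, then, by \eqref{decay}, for any fixed $T$ the estimates \eqref{pers} apply on $[t,t+T]$ for all large $t$, and $G^4[X(t)]_T\to0$. The proof of \eqref{decay} then gives $|U(t)|_{3/2}\le e^{-\kappa t+o(t)}$. The first estimate in \eqref{pers}, used on $[t-1,t]$, gives the same bound in $W^{1,p}$.

Finally, \eqref{old} implies $2\kappa\ge\sum_i(\lambda_i^2-2|\lambda_i||h_i|_1)>\ell^2/2$, while $\|\Gamma^{-1}(t)\|\le e^{\ell^2t/2+o(t)}$. So $F=\Gamma^{-1}(X\times U)$ decays exponentially in $L^{3/2}\cap W^{1,p}$. Since $(\partial_t-\Delta)\Gamma^{-1}U=\curl F$, the last assertion follows from Duhamel's formula on $[1,\infty)$.
\end{proof}

The threshold $Z$ depends on the whole Brownian path. Nevertheless, the solution starting from an $\mathcal F_0$-measurable datum is adapted during its whole lifetime.

\begin{theorem}\label{tito}
Let $x$ be an $\mathcal F_0$-measurable random distribution with $[x]_1<\infty$ and $\lim_{T\to0}[x]_T<(8C_0)^{-1}$, $\PP$-a.s. Then the lifetime $\tau$ of the maximal solution of \eqref{rns} is a positive stopping time, and $X1_{\{t<\tau\}}$ is adapted. For all divergence free $\varphi\in C_0^\infty$ and $t<\tau$,
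\begin{equation}\label{weak}
\begin{aligned}
(X(t),\varphi)=(x,\varphi)&+\int_0^t\big[(X,\Delta\varphi)+(X\otimes X,\nabla\varphi)\big]ds\\
&+\sum_i\int_0^t(B_iX,\varphi)\,d\beta_i.
\end{aligned}
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[\rm(a)] Under the assumptions of Theorem \ref{main} and {\rm(i)}, $\PP(\tau=\infty)\to1$ as $[x]_\infty\to0$ in probability. If $b(0)\ne0$, then $\PP(\tau<\infty)\le C_\theta\,\E[x]_1^\theta$ for $0<\theta<\theta_*$.
\item[\rm(b)] For each $\theta\in(0,1)$ there is $C=C(\theta,N)$ such that, if $|\lambda|>CH$, then
$$\PP(\tau<\infty)\le C\,\E[x]^\theta_{|\lambda|^{-2}}.$$
In particular, for fixed $h_i$ and any fixed $x\in L^3$, of arbitrary size, $\PP(\tau=\infty)\to1$ as $|\lambda|\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lloc}, $\tau>0$. Fix $t>0$ and a partition $0=t_0<\dots<t_n=t$ with all $t_j/t$ rational. Consider the event that the hypothesis of Lemma \ref{lloc}, with $\delta=1$, holds successively on each $[t_j,t_{j+1}]$. On this event $X$ is obtained by finitely many Picard iterations. So the event, and the restriction of $X(t)$ to it, are $\mathcal F_t$-measurable. The union of these countably many events is $\{\tau>t\}$. Indeed, a solution on $[0,t]$ can be continued, as $X(t)\in L^\infty$. Conversely, if $\tau>t$, we take $t_1$ small and use that $X$ is bounded on $[t_1,t]$. This proves the measurability assertions.

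The function $y=\Gamma^{-1}X$ equals $e^{t\Delta}x-\cD F$, where $F=\Gamma^{-1}(X\otimes X)\in\cY_T$ for $T<\tau$. Hence
$$(y(t),\varphi)=(x,\varphi)+\int_0^t\big[(y,\Delta\varphi)+(F,\nabla\varphi)\big]ds,$$
and the integrand is bounded in $L^1(0,T)$, uniformly over the translates of $\varphi$. Let
$$\Phi(t,v)=\Big(\exp\Big(v\cdot B-\frac t2\sum_iB_i^2\Big)y(t),\varphi\Big).$$
For bounded $(t,v)$, the kernels of these exponentials and of their derivatives are dominated by a fixed finite measure. So the adapted field $\Phi$ is smooth in $v$ and, together with its $v$-derivatives, absolutely continuous in $t$, with integrable bounds that are locally uniform in $v$. It\^o's formula therefore applies to $\Phi(t,\beta(t))=(X(t),\varphi)$. The terms containing $B_i^2$ cancel, and we obtain \eqref{weak}.

Part (a) follows from Theorem \ref{main} and Markov's inequality, since $Z$ is independent of $\mathcal F_0$.

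For (b), take $T=|\lambda|^{-2}$ and suppose that $\eta=H/|\lambda|\le1$. Then $\ell^2T\le4$ and
$$\|S(T,0)\|\le\exp\big(\lambda\cdot\beta(T)-\tfrac12+H|\beta(T)|+\eta+\tfrac12\eta^2\big).$$
The right hand side has the law of $\exp(g_1-\frac12+\eta|g|+\eta+\frac12\eta^2)$, where $g$ is a standard Gaussian vector in $\R^N$. As $\eta\to0$, its moment of order $\theta$ tends to $e^{-\theta(1-\theta)/2}<1$. Hence, for small $\eta$, Lemma \ref{liter} applies with $\delta$ and $\mu$ depending only on $\theta$. It gives
$$\PP(\tau<\infty)\le\PP(W[x]_T>1)\le\E W^\theta\,\E[x]_T^\theta\le C\,\E[x]_T^\theta.\qedhere$$
\end{proof}

\begin{remark}
Part (b) carries the regularization by strong scalar noise, found in \cite{GV}, \cite{RZZ0} for smooth data, over to critical data and convolution noise. Its last conclusion holds for every $x$ with $\lim_{T\to0}[x]_T=0$. This includes all data with vorticity in $L^{3/2}$ and all bounded data.
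\end{remark}

\end{document}
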